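\documentclass[a4paper, oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\title{Optimal stacking for clusters of sticky spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{c_{\mathrm{cp}}}
\newcommand{\fcc}{c_{\mathrm{fcc}}}

\begin{document}

\begin{abstract}
We consider clusters of $n$ equal balls taken from a close packing of space with an arbitrary stacking sequence. We prove that the number of contacts is at most $6n-6\cdot2^{1/3}n^{2/3}+\frac32+o(1)$, so that no stacking improves on the face-centered cubic one at surface order. We determine the maximum exactly for infinitely many $n$, and we show that optimal clusters have two possible limit shapes, the truncated octahedron and its twin. We also obtain a sharp isoperimetric inequality for all polytypes of diamond. The proofs rest on an inequality for polyiamonds which takes into account the imbalance between the two kinds of triangles.
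\end{abstract}

\maketitle

\section{Introduction}

A large cluster of attracting particles tends to form a crystal at low temperature. Usually the bulk energy selects the crystal structure and the surface energy selects the shape. When several structures have the same bulk energy, the choice among them is left to the surface as well.

The basic example is that of \emph{sticky spheres}: hard balls of equal size which gain one unit of energy for each contact. The ground states are the packings with the largest number of contacts. They are studied in discrete geometry under the name of contact number problem \cite{BK}, and in statistical mechanics as a test case for crystallization \cite{BL}.

In the plane the problem is solved. The maximal number of contacts among $n$ disks is $\lfloor 3n-\sqrt{12n-3}\rfloor$ \cite{Har}, the ground states lie on the triangular lattice \cite{HR}, and their limit shape is a hexagon \cite{AFS}. In space a ball touches at most twelve others. By a theorem of Hales \cite{Hales}, the packings in which every ball does so are the \emph{close packings}, which are obtained by stacking triangular layers. Each layer can be placed in two ways, so there are uncountably many of them, all with the same bulk energy. The best known are the face-centered cubic (FCC) and the hexagonal close-packed (HCP) ones. The \emph{stacking problem} asks which one is preferred. At the level of the bulk energy the tie is broken only by further interactions (see, for instance, \cite{FT}).

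The surface term has been investigated along two lines. Metric estimates show that any packing has fewer than $6n-0.926\,n^{2/3}$ contacts \cite{BR}, and that $0.926$ can be replaced by $3.665$ on the FCC lattice \cite{Bez}. Continuum limits give the exact coefficient once a periodic structure is fixed. For FCC it is $6\cdot 2^{1/3}\approx7.56$ and the limit shape is a truncated octahedron \cite{BE,BEKR,CKL}. Cicalese, Kreutz and Leonardi \cite{CKL} also treated HCP and found that FCC is the better of the two. To our knowledge it has remained open whether some other stacking, possibly aperiodic and adapted to the cluster, does better than FCC.

In this paper we show that none does at order $n^{2/3}$. Our bound holds for all stackings at once and has a bounded error term. It is accurate enough to prove that large truncated octahedra are exact maximizers, a fact which we have not found in the literature even for FCC alone. We also identify all the limit shapes. Packings which are not contained in a close packing are not covered, and for them the problem remains open.

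The starting point is that the contacts between two consecutive layers form a hexagonal lattice, so that a pair of layers is a polyiamond. Apollonio, Jacquier, Nardi and Troiani \cite{AJNT} analyzed polyiamonds of minimal perimeter (see also \cite{HH,FS}) in order to find the critical droplets of the Ising model on that lattice. They fill concave corners until a hexagon is reached, and they use an identity from \cite{FS} which writes the isoperimetric deficit of a hexagon as a sum of squares. One of these squares is the difference between the numbers of triangles of the two orientations. We show that this term survives for arbitrary polyiamonds. It measures what a cluster can gain when its cross-section changes from one layer to the next, and it is the same for the two ways of placing a layer. We then add up the layers by matching volumes with the sections of the optimal shape, an idea which goes back to Knothe \cite{Kn}.

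Section~\ref{sec:model} contains the model and the main results. In Section~\ref{sec:geometry} we relate layers to polyiamonds. In Section~\ref{sec:bound} we construct a reference path of clusters and prove the bound on the contact number. The remaining theorems are proved in Section~\ref{sec:other}. Section~\ref{sec:poly}, which can be read on its own, contains the proof of the inequality for polyiamonds.

\section{Model description and main results}\label{sec:model}

\subsection{Sticky spheres on close packings}
Let $\Pi=\{u\in\mathbb R^3:u_1+u_2+u_3=0\}$ and let $\T=\Pi\cap\Z^3$ be the triangular lattice. Areas in $\Pi$ are normalized so that a fundamental cell of $\T$ has area one. Put $t_j=e_j-\frac13(1,1,1)$ for $j=1,2,3$. Note that $t_i-t_j$ and $3t_j$ belong to $\T$.

\begin{definition}
A \emph{stacking sequence} is an element $\theta\in\{-1,+1\}^{\Z}$. Its \emph{layers} are given by $\T_0=\T$ and $\T_{k+1}=\T_k+\theta_kt_1$. The associated \emph{close packing} consists of the balls of diameter one centered at the points $(u/\sqrt2,\,k\sqrt{2/3})$, with $k\in\Z$ and $u\in\T_k$.
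\end{definition}

The ball $u\in\T_k$ touches the six balls $u+e_i-e_j$ of its own layer, the three balls $u+\theta_kt_j$ of layer $k+1$, and the three balls $u-\theta_{k-1}t_j$ of layer $k-1$. Constant sequences give FCC and alternating sequences give HCP.

\subsection{Clusters: definitions and notation}
A \emph{cluster} is a finite subset $X$ of a close packing, and we identify balls with their centers. We denote by $c(X)$ the number of touching pairs in $X$ and by
\[
E(X):=12|X|-2c(X)
\]
the number of \emph{missing contacts}, that is, the edge-perimeter of $X$. Let $\cp(n)$ be the maximum of $c(X)$ over all stacking sequences and all clusters of $n$ balls. Let $\fcc(n)$ be the maximum over FCC clusters only. We set
\[
\gamma:=6\cdot2^{1/3},\qquad n_\ell:=16\ell^3+15\ell^2+6\ell+1,\qquad D_\ell:=6(8\ell^2+5\ell+1).
\]
The numbers $n_\ell=38,201,586,\dots$ are the sizes of the regular truncated octahedra in FCC.

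Let $\mathcal O$ be a regular truncated octahedron of volume $1/\sqrt2$. Cut it by the plane through its center parallel to a hexagonal face, and rotate one half by $\pi$ about the normal through the center. We call the resulting body the \emph{twin} $\mathcal O'$. Twinned shapes of this kind are classical in the physics of small particles \cite{Marks}.

The letters $C$ and $c_0$ denote positive absolute constants which may change from line to line.

\subsection{Main results}

\begin{theorem}\label{thm:main} (Contact number) For every $n\ge1$,
\[
6n-\gamma n^{2/3}-Cn^{1/3}\le\fcc(n)\le\cp(n)\le 6n-\gamma n^{2/3}+\frac32+Cn^{-1/3}.
\]
\end{theorem}

The next theorem shows that the constant $\frac32$ cannot be replaced by any number below $\frac{21}{16}$.

\begin{theorem}\label{thm:exact} (Exact values) For $\ell$ large enough and $n_\ell-\frac25\ell\le n\le n_\ell$,
\[
\cp(n)=\fcc(n)=6n-D_\ell .
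\]
In particular $\cp(n_\ell)=6n_\ell-\gamma n_\ell^{2/3}+\frac{21}{16}+o(1)$.
\end{theorem}

\begin{theorem}\label{thm:shape} (Limit shapes) Let $X_n$ be clusters of $n$ balls, with stacking sequences that may depend on $n$, such that $c(X_n)\ge 6n-\gamma n^{2/3}-o(n^{2/3})$. Every subsequence has a further subsequence along which, after suitable isometries, the measures $\frac1n\sum_{x\in X_n}\delta_{x/n^{1/3}}$ converge weakly to the uniform distribution on $\mathcal O$ or on $\mathcal O'$. Both limits occur for exact maximizers.
\end{theorem}

The method applies also to tetrahedral structures. Take copies $\mathbb H_k$, $k\in\Z$, of the hexagonal lattice, and call the two sublattices of each copy \emph{upper} and \emph{lower}. A \emph{tetrahedral stacking} is the graph obtained by joining, for each $k$, the upper sites of $\mathbb H_k$ to the lower sites of $\mathbb H_{k+1}$ along a bijection. Diamond, lonsdaleite and all the other polytypes of diamond are of this form.

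\begin{theorem}\label{thm:diamond} (Tetrahedral stackings) In any tetrahedral stacking, the number $E$ of edges leaving a set of $n$ sites satisfies $E^3\ge36n^2$. If $n=\ell(4\ell^2-1)/3$ with $\ell\geq1$, the minimum of $E$ over all stackings is $4\ell^2$, and it is attained in diamond.
\end{theorem}

Finally, consider the Ising model on a close packing, in which a finite set $X$ of plus spins has energy $JE(X)-h|X|$ with $J,h>0$. Consider the sequences of finite sets which start from $\emptyset$, change by one site at each step, and have size tending to infinity. The \emph{nucleation barrier} $\Gamma_\theta$ is the infimum, over these sequences, of the largest energy reached.

\begin{corollary}\label{cor:barrier} (Nucleation barrier) Fix $J$ and let $h\to0$. Then $\Gamma_\theta\ge512J^3/h^2-3J-o(1)$ uniformly in $\theta$. For FCC, $\Gamma_\theta=512J^3/h^2+O(1/h)$.
\end{corollary}

\section{Geometry of the model}\label{sec:geometry}

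The sites of the hexagonal lattice are the centers of the tiles of a tiling of the plane by equilateral triangles. The two sublattices correspond to the two orientations of the tiles.

\begin{definition}
A \emph{polyiamond} is a finite set of tiles, not necessarily connected. We denote by $u$ and $v$ the numbers of its tiles of the two orientations. Its \emph{perimeter} $p$ is the number of edges which separate one of its tiles from an empty tile.
\end{definition}

The following theorem is proved in Section~\ref{sec:poly}.

\begin{theorem}\label{thm:poly}
Every polyiamond satisfies $p^2\ge6(u+v)+3(u-v)^2$.
\end{theorem}

Let $A$ be a finite subset of a layer $\T'$ and let $\theta$ be a sign. The points $y\in\T'+\theta t_1$ are the \emph{hollows} of type $\theta$. Layer and hollows together form a hexagonal lattice. Let $j(y)$ be the number of neighbors $y-\theta t_i$ of $y$ which belong to $A$, and let $N_j$ be the number of hollows with $j(y)=j$. We define
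\[
W(A):=N_1+N_2,\qquad \xi^\theta(A):=N_1-N_2-3 .
\]
Each edge of $\T'$ lies in exactly one of the triangles $\{y-\theta t_i\}_{i=1,2,3}$. Hence $2W(A)$ is the number of contacts that $A$ misses within its own layer. In particular $W(A)$ does not depend on $\theta$.

If $B$ is a finite set of hollows, we denote by $H(A,B)$ the number of missing contacts between the two layers. It equals $3|A|+3|B|$ minus twice the number of contacts between $A$ and $B$.

For $a\in[-3,3]$ we define an even function $\mu$, an odd function $\eta$ and $\kappa:=3\mu^2-9\eta^2$ by
\begin{equation}\label{eq:functions}
(\mu,\eta,\kappa)(a)=
\begin{cases}
\big(3,\ \frac a3,\ 27-a^2\big) & \text{if } 0\le a\le1,\\[2pt]
\big(\frac{7-a}2,\ \frac{3-a}6,\ \frac{a^2-18a+69}2\big) & \text{if } 1\le a\le3 .
\end{cases}
\end{equation}
We have $12\le\kappa\le27$ and $\int_{-3}^3\kappa=128$. The number $\kappa(a)$ is the area of the hexagon
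\[
K_a:=\{u\in\Pi:\ -\mu(a)-\eta(a)\le u_j\le\mu(a)-\eta(a),\ j=1,2,3\}.
\]
These hexagons are the sections of a truncated octahedron parallel to a hexagonal face.

\begin{lemma}\label{lem:one}
For both signs $\theta$ we have $3W(A)^2-\xi^\theta(A)^2\ge36|A|-9$.
\end{lemma}

\begin{lemma}\label{lem:two}
For every $a\in[-3,3]$ and every finite set $B$ of hollows of type $\theta$,
\[
S:=H(A,B)+a(|B|-|A|)-(\mu(a)-2)W(A)+\eta(a)\big(\xi^\theta(A)+3\big)\ge0 .
\]
Moreover, if $|a|<3$, then $H(A,B)\le2W(A)+3S/(3-|a|)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Let $P(A)$ be the polyiamond whose tiles are centered at the points of $A$ and at the hollows with $j(y)\ge2$. Each hollow with $j(y)\in\{1,2\}$ contributes one boundary edge, and the other hollows contribute none. Thus $p=W(A)$. We have $u=|A|$, $v=N_2+N_3$ and $3|A|=N_1+2N_2+3N_3$. Writing $\xi=\xi^\theta(A)$, this gives $u-v=(\xi+3)/3$. By Theorem~\ref{thm:poly},
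\[
W(A)^2\ge12|A|-2(\xi+3)+\tfrac13(\xi+3)^2=12|A|+\tfrac13\xi^2-3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
A hollow $y$ contributes $j(y)$ to $H(A,B)$ if $y\notin B$, and $3-j(y)$ if $y\in B$. Since $\sum_yj(y)=3|A|$, the quantity $H(A,B)+a(|B|-|A|)$ is a sum over the hollows, in which $y$ contributes
\[
j(y)-\tfrac a3j(y)\quad\text{if }y\notin B,\qquad 3-j(y)+a-\tfrac a3j(y)\quad\text{if }y\in B .
\]
For $j(y)\in\{0,3\}$ the smaller of these two values is $0$. For $j(y)=1$ it is $\min\{1-\frac a3,\,2+\frac{2a}3\}=\mu-\eta-2$. For $j(y)=2$ it is $\min\{2-\frac{2a}3,\,1+\frac a3\}=\mu+\eta-2$. The sum of these minima is $(\mu-2)W(A)-\eta(N_1-N_2)$, hence $S\ge0$.

A hollow with $j(y)\in\{1,2\}$ contributes at most $2$ to $H(A,B)$. A hollow with $j(y)\in\{0,3\}$ contributes either $0$ or $3$, and in the latter case it contributes at least $3-|a|$ to $S$. This proves the second claim.
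\end{proof}

We shall also use the elementary inequality
\begin{equation}\label{eq:lorentz}
x_1y_1-x_2y_2\ge\sqrt{(x_1^2-x_2^2)(y_1^2-y_2^2)}\qquad\text{for }x_1\ge|x_2|,\ y_1\ge|y_2| .
\end{equation}
It holds because the squares of the two sides differ by $(x_1y_2-x_2y_1)^2$.

\section{Identification of the maximal contact number}\label{sec:bound}

\subsection{Reference path}

\begin{proposition}\label{prop:path}
There are FCC clusters $X_1^*\subset X_2^*\subset\cdots$ with $|X_n^*|=n$ such that $6n-c(X_n^*)\le D_\ell$ whenever $\ell\ge1$ and $n\le n_\ell$. The cluster $X^*_{n_\ell}$ is the set of lattice points of a regular truncated octahedron.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Identify FCC with $\{z\in\Z^4:\sum_i z_i=0\}$, the contact vectors being $e_i-e_j$. By \cite{Stanley}, for nonnegative integers $\ell_{ij}$ the number of lattice points in $\sum_{i<j}[0,\ell_{ij}(e_i-e_j)]$ is $\sum_F\prod_{ij\in F}\ell_{ij}$. Here $F$ runs over the forests of the complete graph on four vertices. Taking all $\ell_{ij}$ equal to $\ell$ we obtain a regular truncated octahedron $Z_\ell=\ell Z_1$ with $n_\ell$ lattice points.

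The forests containing a given edge have total weight $\ell+5\ell^2+8\ell^3$. Therefore lowering one $\ell_{ij}$ by one removes $1+5\ell+8\ell^2$ points. Each remaining point $z$ gives a contact between $z$ and $z+e_i-e_j$ in $Z_\ell$. Summing over the six directions, $Z_\ell$ has at least $6n_\ell-D_\ell$ contacts.

Let $\varphi(z):=\inf\{r>0:z\in rZ_1\}$, which is a convex function, and let $\psi$ be a linear function which is injective on the lattice. Order the lattice points with $\varphi<\infty$ by increasing $\varphi$, and break ties by increasing $\psi$. Let $X_n^*$ consist of the first $n$ points. By convexity, the two points $z\pm(e_i-e_j)$ cannot both precede $z$. Thus each point has at most six contacts with earlier ones, and $6n-c(X_n^*)$ is nondecreasing in $n$. Since $X^*_{n_\ell}$ is the set of lattice points of $Z_\ell$, the claim follows.
\end{proof}

With $x=\ell+\frac5{16}$ we have $n_\ell=16x^3+\frac{21}{16}\ell+O(1)$ and $D_\ell=48x^2+\frac{21}{16}$. Since $16^{2/3}\gamma=48$, we obtain
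\begin{equation}\label{eq:expansion}
\gamma(n_\ell-i)^{2/3}=D_\ell+\frac{21}{16}-\frac{2i}\ell+O(1/\ell)\qquad\text{for }0\le i\le\ell .
\end{equation}

\subsection{Upper bound on the contact number}\label{sec:upper}
Let $X$ be a cluster of $n$ balls whose nonempty layers $A_1,\dots,A_N$ are consecutive. Write
\[
m_k:=|A_k|,\quad W_k:=W(A_k),\quad \xi_k^+:=\xi^{\theta_k}(A_k),\quad \xi_k^-:=\xi^{-\theta_{k-1}}(A_k),
\]
and $H_k:=H(A_k,A_{k+1})$, with $A_0=A_{N+1}=\emptyset$. Then
\begin{equation}\label{eq:split}
E(X)=2\sum_{k=1}^NW_k+\sum_{k=0}^NH_k .
\end{equation}
Define $R$ by $n=128R^3$, so that $2\gamma n^{2/3}=384R^2=3n/R$. Define $-3=a_0<a_1<\dots<a_N=3$ by
\[
m_k=R^3\int_{I_k}\kappa(a)\,da,\qquad I_k:=[a_{k-1},a_k].
\]
Put $\delta_k:=a_k-a_{k-1}$ and $\tau_k:=\sqrt{R\delta_k}$. Finally let
\[
\mu_k:=\frac{\mu(a_{k-1})+\mu(a_k)}2,\qquad \eta_k:=\frac{|\eta(a_{k-1})|+|\eta(a_k)|}2,\qquad \kappa_k:=3\mu_k^2-9\eta_k^2 ,
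\]
and
\begin{align*}
S_k&:=H_k+a_k(m_{k+1}-m_k)-\tfrac12(\mu(a_k)-2)(W_k+W_{k+1})-\tfrac12\eta(a_k)(\xi^-_{k+1}-\xi_k^+),\\
L_k&:=\tfrac12\big[\mu(a_{k-1})W_k+\eta(a_{k-1})\xi_k^-\big]+\tfrac12\big[\mu(a_k)W_k-\eta(a_k)\xi_k^+\big],\\
T_k&:=L_k-\sqrt{\kappa_k(4m_k-1)},\\
\Xi_k&:=\sqrt{\kappa_k(4m_k-1)}+m_k\delta_k-3m_k/R .
\end{align*}

\begin{proposition}\label{prop:decomposition}
The numbers $S_k$ and $T_k$ are nonnegative, and
\[
E(X)-2\gamma n^{2/3}=\sum_{k=1}^{N-1}S_k+\sum_{k=1}^NT_k+\sum_{k=1}^N\Xi_k .
\]
\end{proposition}

\begin{proposition}\label{prop:profile}
For $R$ large enough,
\[
\sum_{k=1}^N\Xi_k\ge R\sum_{k=1}^N\tau_k(\tau_k-1)^2-3-\frac CR .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
Apply Lemma~\ref{lem:two} to $(A_k,A_{k+1},\theta_k,a_k)$ and to $(A_{k+1},A_k,-\theta_k,-a_k)$. The mean of the two resulting quantities is $S_k$, because the constants $\pm3\eta(a_k)$ cancel. Hence $S_k\ge0$.

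Since $\mu(\pm3)=2$, $\eta(\pm3)=0$, $H_0=3m_1$ and $H_N=3m_N$, we have $S_0=S_N=0$. We use the definition of $S_k$ to eliminate $H_k$ from \eqref{eq:split}, and we sum by parts. This gives
\[
E(X)=\sum_kS_k+\sum_k(L_k+m_k\delta_k),
\]
which is the stated identity because $\sum_k3m_k/R=2\gamma n^{2/3}$.

Let $\omega=\max\{|\xi_k^+|,|\xi_k^-|\}$. By \eqref{eq:lorentz} and Lemma~\ref{lem:one},
\begin{equation}\label{eq:Lk}
L_k\ge\mu_kW_k-\eta_k\omega\ge\sqrt{\big(\tfrac13\mu_k^2-\eta_k^2\big)\big(3W_k^2-\omega^2\big)}\ge\sqrt{\kappa_k(4m_k-1)} .
\end{equation}
Thus $T_k\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Let $\bar\kappa_k$ be the average of $\kappa$ over $I_k$. We first compare it with $\kappa_k$. Call $k$ \emph{exceptional} if the interior of $I_k$ contains $-1$, $0$ or $1$. There are at most three such indices. Let $i_k$ be the number of points of $\{-1,1\}$ in the interior of $I_k$, and set
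\[
g_k:=\frac1{24}\int_{I_k}\kappa''(a)\,da+\frac34\,i_k .
\]
Here $\kappa''$ is the pointwise second derivative, which is $-2$ for $|a|<1$ and $1$ for $|a|>1$. Its integral over $[-3,3]$ vanishes, so that
\begin{equation}\label{eq:g}
\sum_kg_k\le\frac32,\qquad g_k\ge-\frac{\delta_k}{12}.
\end{equation}

If $k$ is not exceptional, then $\mu$ and $|\eta|$ are affine on $I_k$. Hence $\kappa_k$ is the value of $\kappa$ at the midpoint, and
\begin{equation}\label{eq:regular}
\bar\kappa_k-\kappa_k=\kappa''\delta_k^2/24=g_k\delta_k .
\end{equation}
For every $k$, the number $\kappa_k$ differs by $O(\delta_k^2)$ from $\frac12(\kappa(a_{k-1})+\kappa(a_k))$. Indeed $\kappa$ is a quadratic form in the Lipschitz functions $\mu$ and $|\eta|$. The derivative $\kappa'$ jumps by $-6$ at $\pm1$. Each such jump inside $I_k$ raises the average of $\kappa$ above the mean of its endpoint values by at most $6\delta_k/8$. Therefore
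\begin{equation}\label{eq:exceptional}
\bar\kappa_k-\kappa_k\le g_k\delta_k+C\delta_k^2,\qquad|\bar\kappa_k-\kappa_k|\le C\delta_k .
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
\Xi_k\ge R\tau_k(\tau_k-1)^2-\frac{\delta_k}4-g_k-
\begin{cases}
C/R&\text{if $k$ is exceptional},\\
C\delta_k/R^2&\text{otherwise}.
\end{cases}
\end{equation}
Since $\sum_k\delta_k=6$, the proposition follows from \eqref{eq:claim} and \eqref{eq:g}.

To prove the claim, write $\tau=\tau_k$ and
\[
\epsilon_1:=\frac{\bar\kappa_k-\kappa_k}{\bar\kappa_k},\qquad\epsilon_2:=\frac1{4m_k},\qquad\rho:=\sqrt{(1-\epsilon_1)(1-\epsilon_2)} .
\]
From $m_k=R^2\bar\kappa_k\tau^2$ we get
\[
\Xi_k=R\bar\kappa_k\tau\,(2\rho-3\tau+\tau^3).
\]
We distinguish three cases.

If $\tau\ge2$, the last factor is at least $\tau^3/4$, so $\Xi_k\ge3R\tau^4$.

If $\tau\le\frac12$, then $|\epsilon_1|\le C/R$ and $\epsilon_2\le\frac14$. For large $R$ we have $2\rho\ge1.7$, while $3\tau-\tau^3\le\frac{11}8$. Thus $\Xi_k\ge3R\tau$.

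In both of these cases $\Xi_k\ge R\tau(\tau-1)^2+\delta_k$, which implies \eqref{eq:claim} by \eqref{eq:g}.

Suppose finally that $\frac12<\tau<2$, so that $\frac1{4R}<\delta_k<\frac4R$. Then $\epsilon_2\le C/R^2$ and $|\epsilon_1|\le C/R$. If $k$ is not exceptional, then $|\epsilon_1|\le C/R^2$ by \eqref{eq:regular}. We use $2\rho\ge2-\epsilon_1-\epsilon_2-C(\epsilon_1^2+\epsilon_2^2)$ and $2-3\tau+\tau^3=(\tau-1)^2(\tau+2)$ to obtain
\begin{align*}
2\rho-3\tau+\tau^3
&\ge2(\tau-1)^2-\epsilon_1\tau^{-3}-\epsilon_2\tau^3-C(|\epsilon_1|+\epsilon_2)|\tau-1|-C(\epsilon_1^2+\epsilon_2^2)\\
&\ge(\tau-1)^2-\epsilon_1\tau^{-3}-\epsilon_2\tau^3-C(\epsilon_1^2+\epsilon_2^2).
\end{align*}
Multiplying by $R\bar\kappa_k\tau$ gives
\[
\Xi_k\ge R\tau(\tau-1)^2-\frac{\bar\kappa_k-\kappa_k}{\delta_k}-\frac{\delta_k}4-CR(\epsilon_1^2+\epsilon_2^2).
\]
Together with \eqref{eq:regular} and \eqref{eq:exceptional}, this proves \eqref{eq:claim}.
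\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If two nonempty layers of a cluster are separated by empty ones, we translate the upper part so that these two layers become consecutive layers of a close packing. No contact is lost. Hence we may assume that $X$ is as above. For large $n$, Propositions~\ref{prop:decomposition} and~\ref{prop:profile} give $E(X)\ge2\gamma n^{2/3}-3-C/R$. This is the upper bound, since $c(X)=6n-E(X)/2$. Small values of $n$ are covered by enlarging $C$.

For the lower bound, let $\ell\geq1$ be minimal with $n_\ell\ge n$. Then $n_\ell-n=O(\ell^2)$, and \eqref{eq:expansion} gives $D_\ell\le\gamma n^{2/3}+Cn^{1/3}$. We conclude by Proposition~\ref{prop:path}.
\end{proof}

\section{Proofs of other theorems}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $n=n_\ell-i$ with $0\le i\le\frac25\ell$. By Theorem~\ref{thm:main} and \eqref{eq:expansion},
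\[
6n-\cp(n)\ge D_\ell+\frac{21}{16}-\frac45-\frac32-O(1/\ell)=D_\ell-\frac{79}{80}-O(1/\ell).
\]
The left-hand side is an integer, so it is at least $D_\ell$ for large $\ell$. Proposition~\ref{prop:path} gives $6n-\fcc(n)\le D_\ell$. The last assertion is \eqref{eq:expansion} with $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diamond}]
Let the set lie in the layers $1,\dots,N$. Its part in layer $k$ is a polyiamond with perimeter $p_k$, with $u_k$ upper sites and with $v_k$ lower sites. Put $m_k=u_k+v_k$. Define $R$ by $n=32R^3/3$, and define $-1=a_0\le\dots\le a_N=1$ by
\[
m_k=2R^3\int_{a_{k-1}}^{a_k}(3-a^2)\,da .
\]
Let $\delta_k$ and $b_k$ be the length and the midpoint of $[a_{k-1},a_k]$. By concavity, $m_k\le2R^3(3-b_k^2)\delta_k$.

At least $|u_k-v_{k+1}|\ge a_k(u_k-v_{k+1})$ of the edges between the layers $k$ and $k+1$ leave the set. Summing over $0\le k\le N$ we obtain
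\[
E\ge\sum_k\Big[p_k+b_k(u_k-v_k)+\tfrac12\delta_km_k\Big].
\]
By \eqref{eq:lorentz} and Theorem~\ref{thm:poly},
\[
p_k+b_k(u_k-v_k)\ge\sqrt{(1-b_k^2/3)\,6m_k}=2\sqrt{(3-b_k^2)m_k/2}.
\]
By the inequality of arithmetic and geometric means, the $k$-th bracket is at least $3\big((3-b_k^2)\delta_km_k^2/4\big)^{1/3}\ge3m_k/(2R)$. Hence $E\ge3n/(2R)$, that is, $E^3\ge36n^2$.

If $n=\ell(4\ell^2-1)/3$, then $36n^2=4\ell^2(4\ell^2-1)^2>(4\ell^2-1)^3$, and so $E\ge4\ell^2$. To see that this value is attained, realize diamond as the subgraph of $\Z^4$ formed by the points with coordinate sum $2\ell-2$ or $2\ell-3$. The box $\{0,\dots,\ell-1\}^4$ contains $(2\ell^3+\ell)/3$ points of the first kind and $(2\ell^3-2\ell)/3$ of the second, hence $n$ in total. In each of the four directions, $\binom{\ell+1}2+\binom\ell2=\ell^2$ edges leave the box.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:barrier}]
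Every admissible sequence contains a set of size $n=\lceil128R^3\rceil$, where $R=2J/h$. By Theorem~\ref{thm:main} its energy is at least
\[
384JR^2-128hR^3-3J-o(1)=512J^3/h^2-3J-o(1).
\]
Along the reference path the energy is at most $\max_n\{2J\gamma n^{2/3}+CJn^{1/3}-hn\}$, which equals $512J^3/h^2+O(1/h)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shape}}
We use the qualitative forms of two stability theorems.

\begin{itemize}
\item[(a)] \cite{FMP} Let $K$ be a planar convex body. Suppose that a set has $K$-anisotropic perimeter at most $1+\epsilon$ times that of the dilate of $K$ with the same area. Then it differs from a translate of that dilate by at most a fraction $C\sqrt\epsilon$ of its area.
\item[(b)] \cite{BEKR} Suppose that FCC clusters $Y_n$ of $n$ balls satisfy $E(Y_n)=(2\gamma+o(1))n^{2/3}$. Then $Y_n$ differs in $o(n)$ points from the set of lattice points in a translate of a dilate of $Z_1$.
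\end{itemize}

Both limits occur. The maximizers $X^*_{n_\ell}$ converge to $\mathcal O$. For even $\ell$ the center of $Z_\ell$ is a lattice point, and the layer through it is symmetric about this point. Rotating the higher layers by $\pi$ about the vertical line through the center gives a cluster with the same number of contacts. These clusters converge to $\mathcal O'$.

Now let $X=X_n$ be as in the statement. If an empty layer splits $X$ into parts of sizes $n'$ and $n''$, Theorem~\ref{thm:main} gives $E(X)\ge2\gamma(n'^{2/3}+n''^{2/3})-C$, so one of the parts has size $o(n)$. Hence some run of consecutive nonempty layers contains all but $o(n)$ balls. We discard the other runs, which does not increase $E$, and we use the notation of Section~\ref{sec:upper}. Propositions~\ref{prop:decomposition} and~\ref{prop:profile} give
\begin{equation}\label{eq:small}
\sum_kS_k+\sum_kT_k+R\sum_k\tau_k(\tau_k-1)^2=o(R^2).
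\end{equation}

\paragraph{Step 1: good layers.}
Let $\epsilon=\epsilon_n\to0$ so slowly that the left-hand side of \eqref{eq:small} is $o(\epsilon^2R^2)$. Call layer $k$ \emph{good} if $|\tau_k-1|\le\epsilon$ and $T_k\le\epsilon R$, and \emph{bad} otherwise. By \eqref{eq:small}, the sum of $\tau_k+\tau_k^2$ over the bad layers is $o(R)$. The first inequality in \eqref{eq:Lk}, together with $\omega\le\sqrt3\,W_k$, gives $W_k\le L_k\le T_k+CR\tau_k$. Therefore $W_k\le CR$ for good layers, and
\begin{equation}\label{eq:bad}
\sum_{k\text{ bad}}\delta_k=o(1),\qquad\sum_{k\text{ bad}}W_k=o(R^2).
\end{equation}

\paragraph{Step 2: shape of a good layer.}
Let $U_k\subset\Pi$ be the union of the Voronoi cells, with respect to $\T_k$, of the points of $A_k$. Let $k$ be good. As in \eqref{eq:Lk}, the two brackets in $L_k$ are at least $\sqrt{\kappa(a)(4m_k-1)}$, with $a=a_{k-1}$ and $a=a_k$ respectively. The numbers $\kappa(a_{k-1})$, $\kappa(a_k)$ and $\kappa_k$ differ by $O(1/R)$. Since $T_k\le\epsilon R$, the counts $N_1,N_2$ for the hollows of type $\theta_k$ satisfy
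\[
(\mu-\eta)(a_k)\,N_1+(\mu+\eta)(a_k)\,N_2\le2\sqrt{\kappa(a_k)m_k}+o(R).
\]
Consider the polyiamond $P(A_k)$ from the proof of Lemma~\ref{lem:one}. Its boundary has $N_1$ edges with outer normals $\theta_kt_j$ and $N_2$ edges with outer normals $-\theta_kt_j$. So the left-hand side above is the anisotropic perimeter of $P(A_k)$ associated with $\theta_kK_{a_k}$. For the dilate of this hexagon with area $m$, that perimeter equals $2\sqrt{\kappa(a_k)m}$.

The sets $P(A_k)$ and $U_k$ differ by an area $O(R)$, and $m_k=(1+o(1))R^2\kappa(a_k)$. By (a), uniformly over good $k$,
\begin{equation}\label{eq:hexagon}
U_k\text{ differs by an area }o(R^2)\text{ from a translate of }R\,\theta_kK_{a_k}.
\end{equation}

\paragraph{Step 3: the stacking is essentially constant on each half.}
The cells of two touching balls in consecutive layers overlap in an area $\frac13$. Hence $|U_k\triangle U_{k+1}|=H_k/3$. Fix $b\in(0,1)$. By Lemma~\ref{lem:two}, if $k<k'$ and $a_k,a_{k'}\in[-3+b,3-b]$, then
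\begin{equation}\label{eq:continuity}
|U_k\triangle U_{k'}|\le\sum_{k\le i<k'}\Big(W_i+\frac{2S_i}b\Big).
\end{equation}
If all the layers strictly between $k$ and $k'$ are bad, the right-hand side is $o(R^2)$ and $a_{k'}-a_k=o(1)$, by \eqref{eq:small} and \eqref{eq:bad}.

For $0<|a|<3$ we have $\eta(a)\ne0$, so $K_a$ is not a translate of $-K_a$. By \eqref{eq:hexagon} it follows that, for large $n$, the sign $\theta_k$ takes a single value $\theta^+$ on the good layers with $a_k\in[b,3-b]$. Likewise it takes a single value $\theta^-$ on the good layers with $-a_k\in[b,3-b]$. We pass to a subsequence along which $\theta^\pm$ are constant.

Let $F$ be the set of $k<N$ for which either $a_k\ge0$ and $\theta_k\ne\theta^+$, or $a_k<0$ and $\theta_k\ne\theta^-$. For large $n$ it contains at most $CbR$ good layers. Since $b$ is arbitrary, \eqref{eq:bad} gives
\begin{equation}\label{eq:faults}
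\sum_{k\in F}W_k=o(R^2).
\end{equation}
By \eqref{eq:continuity}, applied with $b/2$, every layer with $|a_k|\le3-b$ differs by $o(R^2)$ from a good layer. It therefore has $m_k\ge c_0R^2$, and $W_k\ge c_0R$ by Lemma~\ref{lem:one}. Thus $F$ contains only $o(R)$ such layers.

\paragraph{Step 4: the case $\theta^+=\theta^-$.}
For each $k\in F$, translate all the layers above $k$ by $-\theta^+t_1$. This changes $\theta_k$ into $\theta^+$. It increases $H_k$ by at most $3|U_k\triangle(U_k+\theta^+t_1)|\le CW_k$ and leaves the other terms of \eqref{eq:split} unchanged. By \eqref{eq:faults} the result is an FCC cluster $Y$ with $E(Y)\le E(X)+o(R^2)$. By (b), its rescaled empirical measure converges, after translations, to the uniform distribution on a copy of $\mathcal O$.

The layers with $|a_k|\le3-b$ have been moved by $o(R)$ relative to each other, and they contain all but $Cbn+o(n)$ balls. As $b$ is arbitrary, $X$ has the same limit as $Y$.

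\paragraph{Step 5: the case $\theta^+\ne\theta^-$.}
Choose a good layer $k_0$ with $a_{k_0}\to0$. By \eqref{eq:hexagon}, $U_{k_0}$ differs by $o(R^2)$ from a regular hexagon centered at some $z\in\T_{k_0}$. Rotate all the layers above $k_0$ by $\pi$ about the vertical line through $z$. We obtain a cluster $X'$ in which $\theta_k$ is reversed for $k\ge k_0$. In \eqref{eq:split} only $H_{k_0}$ changes, and it does so by at most $3|U_{k_0}\triangle(2z-U_{k_0})|=o(R^2)$.

Thus $X'$ satisfies the hypothesis of the theorem and falls under Step 4. It converges to a copy of $\mathcal O$ with a horizontal hexagonal face. The plane of layer $k_0$ halves the volume of this limit, so it passes through its center. By \eqref{eq:continuity} for $X'$, the layers with $|a_k|\le b$ differ from $U_{k_0}$ by an area at most $CbR^2+o(R^2)$. Hence the central section of the limit is centered at the limit of the rescaled points $z$. Undoing the rotation, we find that $X$ converges to a copy of $\mathcal O'$. \qed

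\section{Polyiamonds with given perimeter and imbalance}\label{sec:poly}

In this section we prove Theorem~\ref{thm:poly}. We first recall the case of convex polyiamonds from \cite{FS,AJNT}. We then reduce to this case by means of the two filling operations of \cite[Section~7]{AJNT}, keeping track of the two orientations separately.

\subsection{Convex polyiamonds: known results}
A convex polyiamond is a possibly degenerate hexagon. It is obtained from an equilateral triangle of side $d$ by removing triangles of sides $a,b,c\ge0$ from its corners. In a triangle of side $d$, the tiles of one orientation exceed those of the other by $d$. Hence
\[
p=3d-a-b-c,\qquad u+v=d^2-a^2-b^2-c^2,\qquad|u-v|=|d-a-b-c| ,
\]
and expanding the squares gives
\begin{equation}\label{eq:convex}
p^2-6(u+v)=3(u-v)^2+2\big[(a-b)^2+(a-c)^2+(b-c)^2\big].
\end{equation}
Thus Theorem~\ref{thm:poly} holds for convex polyiamonds.

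\subsection{General polyiamonds}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $p_1$ and $p_2$ be the numbers of boundary edges which belong to the $u$ tiles of the first orientation and to the $v$ tiles of the second. Every interior edge joins tiles of opposite orientations, so $3u-p_1=3v-p_2$. Therefore
\[
p^2-3(u-v)^2=\tfrac23\,Q,\qquad Q:=p_1^2+4p_1p_2+p_2^2 ,
\]
and we have to show that $Q\ge9(u+v)$. Consider the following operations.

\begin{enumerate}
\item Add an empty tile which has at least two occupied neighbors. If it has three, then one of $p_1,p_2$ decreases by $3$. If it has two, then, up to exchanging the indices, $(p_1,p_2)$ becomes $(p_1-2,p_2+1)$, and $Q$ decreases by $6p_2+3$.
\item Add two adjacent empty tiles, each of which has exactly one occupied neighbor. One boundary edge of each kind disappears and one of each kind appears, so $p_1$ and $p_2$ do not change.
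\end{enumerate}

Both operations increase $u+v$, and neither increases $p$ or $Q$. The area of a polyiamond is bounded in terms of its perimeter, so after finitely many steps no operation applies. It is enough to prove the inequality for this final polyiamond.

Look at the six tiles around a vertex of the tiling, and suppose that some are occupied and some are empty. A maximal arc of empty tiles cannot have length one or two, since otherwise an operation would apply. Hence the occupied tiles form a single arc of length at most three. It follows that each connected component of the union of the tiles is locally convex, and therefore convex.

By \eqref{eq:convex} each component satisfies the inequality. The quantities $p_1$, $p_2$ and $u+v$ are additive over the components, and $Q$ is superadditive because its coefficients are positive. This completes the proof.
\end{proof}

\end{document}
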